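# Evaporative freeze-out of pseudo-Nambu-Goldstone dark matter on the Higgs resonance

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical studies show that early kinetic decoupling raises the Higgs invisible branching ratio required by thermal pseudo-Nambu-Goldstone (pNG) dark matter (DM). We determine this enhancement analytically for self-thermalized DM, in the limit of large $x_f=m_\chi/T_f$ at fixed $\delta=(m_h-2m_\chi)/T_f$. There is a threshold at $\delta=3/2$. Above it, annihilation cools the DM and switches itself off, and the enhancement grows linearly with $x_f$. We obtain the exact dependence of the coefficient on elastic scattering, and bound the remaining factor in closed form to within a ratio of $45/22$. Below the threshold, the enhancement grows only as $x_f^{1/5}$. We also prove, at finite $x_f$, that the abundance in the cooling regime decreases monotonically with the elastic scattering rate.

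## 1 Introduction

A thermal relic must annihilate efficiently in the early Universe, yet scatter rarely enough to have escaped direct detection. The pNG DM model [1] achieves both, because its tree-level scattering amplitude vanishes with the momentum transfer. Near the Higgs resonance the required coupling is also small, which suppresses scattering further.

The DM temperature $T_\chi$ can then leave the plasma temperature $T$ during freeze-out. This is described by coupled equations for the number density and $T_\chi$ [2–4], or by the full phase-space equation [3,5,6]. Abe solved the coupled equations numerically at a benchmark of the pNG model [7]. The invisible branching ratio rose by an order of magnitude or more for $m_\chi\lesssim59$ GeV, and the lower bound on the mass moved from about 53 GeV to about 57 GeV. The calculation was repeated for another pNG model in Ref. [8]. Arcadi et al. recently solved the phase-space equation numerically for scalar, vector and fermion Higgs portals [9].

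Analytic results are more limited. Asymptotic expansions exist for $T_\chi=T$ [10,11]. The closest work is by Bélanger et al. [12], who solved the coupled equations approximately for detunings far below the freeze-out temperature, where annihilation heats the DM. The large enhancement of Ref. [7] occurs in the opposite regime, for which we know of no analytic solution.

Here we find the large-$x_f$ behavior of the abundance at fixed $\delta>0$, allowing a general temperature dependence of the elastic rate. The result replaces the benchmark curves by a formula that applies to any narrow resonance. It shows that the error of the standard treatment is unbounded as $x_f$ grows, and it locates the mass at which the large enhancement sets in.

Section 2 collects the rates in the pNG model. Section 3 derives the evolution equations and their comparison principle. Section 4 gives the main result, and Sec. 5 concludes. The longer proofs are in the Appendix.

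## 2 Model

The model [1] adds to the standard model (SM) a complex singlet $S$, with potential

$$
V=-\frac{\mu_H^2}{2}|H|^2+\frac{\lambda_H}{2}|H|^4-\frac{\mu_s^2}{2}|S|^2+\frac{\lambda_s}{2}|S|^4+\lambda_{hs}|H|^2|S|^2-\frac{\mu_s'^2}{4}(S^2+S^{*2}).
\tag{2.1}
$$

The singlet has vacuum expectation value $v_s/\sqrt2$, and its imaginary part is the DM particle $\chi$. The CP-even fields mix through an angle $\theta_h$ into $h$ and $h'$. We write $s_h=\sin\theta_h$ and $c_h=\cos\theta_h$, and take the tree-level amplitudes from Ref. [7].

The DM-Higgs coupling is $g_{\chi\chi h}=-m_h^2s_h/v_s$. Annihilation through the $h$ pole is controlled by

$$
\Gamma\equiv\frac{\Gamma_{\rm inv}\,c_h^2\Gamma_h^{\rm SM}}{\Gamma_{\rm inv}+c_h^2\Gamma_h^{\rm SM}}
=c_h^2\Gamma_h^{\rm SM}\,{\rm BR}_{\rm inv},
\qquad
\Gamma_{\rm inv}=\frac{g_{\chi\chi h}^2}{32\pi m_h}\sqrt{1-\frac{4m_\chi^2}{m_h^2}}.
\tag{2.2}
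$$

We denote the detuning by $\Delta=m_h-2m_\chi>0$.

The squared amplitude for scattering off a fermion is proportional to $t^2(4m_f^2-t)$ at small $t$. For relativistic fermions and negligible recoil, the momentum exchange rate therefore scales as $\gamma\propto T^{10}$. We keep $\gamma(T)$ general.

A DM temperature exists if self-scattering is fast, so we check when this happens. The $h$ pole gives self-scattering at only ${\rm BR}_{\rm inv}/(1-{\rm BR}_{\rm inv})$ times the annihilation rate. For small $\theta_h$, the nonresonant amplitude at threshold is

$$
\mathcal M_0\simeq\frac{4m_\chi^2}{v_s^2}\,\frac{m_{h'}^2}{m_{h'}^2-4m_\chi^2}.
\tag{2.3}
$$

With $x=m_\chi/T$, the thermal averages are

$$
\langle\sigma v\rangle_{\rm self}\simeq\frac{|\mathcal M_0|^2}{32\pi m_\chi^2\sqrt{\pi x}},
\qquad
\langle\sigma v\rangle_{\rm ann}\simeq2\Gamma\left(\frac{2\pi m_h}{m_\chi^2T}\right)^{3/2}e^{-\Delta/T}.
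\tag{2.4}
$$

Take $m_\chi=58$ GeV, $T=2.4$ GeV and ${\rm BR}_{\rm inv}=0.02$. Then $v_s\simeq9.3\,s_h$ TeV, and the ratio of the two averages is about $3|\mathcal M_0|^2$. This is about 40 for $(\theta_h,m_{h'})=(0.01,150\text{ GeV})$, but about $10^{-3}$ at the benchmark $(0.1,300\text{ GeV})$ of Ref. [7].

The coupled equations, here and in Ref. [7], thus describe the region of small mixing and $\lambda_s\gtrsim1$. At larger mixing they are only a closure approximation.

## 3 Method

We assume that the DM is Maxwellian and nonrelativistic, that the resonance is narrow, and that the number of plasma degrees of freedom is constant. Below, $H$ is the Hubble rate and $Y=n_\chi/s$ is the yield.

The numbers of pairs created and destroyed per unit time and entropy are

$$
G=\frac{\Gamma n_h^{eq}(T)}{s},
\qquad
R=G\,\frac{Y^2}{Y_{eq}^2}\left(\frac{T}{T_\chi}\right)^{3/2}e^{\Delta/T-\Delta/T_\chi}.
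\tag{3.1}
$$

A product of two Maxwellians depends only on the total energy. The Higgs bosons formed in annihilation therefore have a thermal spectrum at $T_\chi$. An annihilation removes mean kinetic energy $\Delta+\frac32T_\chi$, and a decay supplies $\Delta+\frac32T$. Hence

$$
\frac{d}{dt}\left(\tfrac32YT_\chi\right)=G\left(\Delta+\tfrac32T\right)-R\left(\Delta+\tfrac32T_\chi\right)-3HYT_\chi+\tfrac32\gamma Y(T-T_\chi).
$$

With $T_*=2\Delta/3$, the coupled equations [3] take the form

$$
\dot Y=2(G-R),
\qquad
\dot T_\chi=(T_*-T_\chi)\frac{\dot Y}{2Y}+\left(\frac GY+\gamma\right)(T-T_\chi)-2HT_\chi .
\tag{3.2}
$$

All our proofs concern this system. We start from $Y=Y_{eq}$ and $T_\chi=T$ at some $x_i\ge2$. The temperature stays positive, because $\dot T_\chi>0$ at $T_\chi=0$.

Annihilation cools the DM if $T_\chi<T_*$, much as evaporation cools a trapped gas [13]. It heats the DM if $T_\chi>T_*$. Define

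$$
Q=\sqrt Y\left(1-\frac{T_\chi}{T_*}\right),\qquad p=1-\frac{T}{T_*}.
$$

The annihilation rate drops out of the equation for $Q$:

$$
\dot Q=2H(\sqrt Y-Q)-\left(\frac GY+\gamma\right)(Q-p\sqrt Y).
\tag{3.3}
$$

For $T_\chi\gg T_*$, conservation of $Q$ by annihilation reduces to the relation $Y\propto T_\chi^{-2}$, apart from redshift, found in Ref. [12].

**Proposition.** *Suppose $T\le T_*$ initially. Let $Y_1$ and $Y_2$ solve Eq. (3.2) with the same $\Gamma$ and with rates $0\le\gamma_1(T)\le\gamma_2(T)$. Let $Y_{\rm std}$ be the solution with $T_\chi=T$ imposed. Then, at all later times,*

$$
Y_{\rm std}\le Y_2\le Y_1 .
\tag{3.4}
$$

*Proof.* For $T_\chi\le T_*$, the rate $R$ increases with $T_\chi$. We first show that the region

$$
Y\ge Y_{eq},\qquad T_\chi\le T
\tag{3.5}
$$

is invariant. On the edge $Y=Y_{eq}$ we have $R\le G$, so $\dot Y\ge0>\dot Y_{eq}$. On the edge $T_\chi=T$ we have $\dot Y\le0$, so $\dot T_\chi\le-2HT<\dot T$. Within the region, $R\le GY^2/Y_{eq}^2$, which gives the first inequality.

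In the coordinates $(\sqrt Y,Q)$, both solutions lie in the convex cone $p\sqrt Y\le Q<\sqrt Y$. There $\partial\dot Y/\partial Q\ge0$, and

$$
\frac{\partial\dot Q}{\partial\sqrt Y}=2H+\gamma p+\frac GY\left(\frac{2Q}{\sqrt Y}-p\right)\ge0,
\qquad
\frac{\partial\dot Q}{\partial\gamma}\le0 .
$$

The difference $d=(\sqrt{Y_1}-\sqrt{Y_2},\,Q_1-Q_2)$ therefore obeys $\dot d=Md+j$ with $j\ge0$. Here $M$ is the Jacobian averaged along the segment joining the solutions, and its off-diagonal entries are nonnegative. Since $d=0$ initially, both components stay nonnegative. ∎

The last step is the Kamke–Müller argument for cooperative systems [14]. The Proposition justifies, in this regime, the practice of bracketing the abundance by the largest and smallest QCD scattering rates [3,7].

We define the freeze-out point by

$$
\rho(x_f)=1,\qquad \rho(x)\equiv\frac{\Gamma n_h^{eq}}{xHn_\chi^{eq}},
\tag{3.6}
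$$

and introduce

$$
\tau=x-x_f,\quad u=\frac{x}{x_f},\quad \delta=\frac{\Delta}{T_f},\quad b=\frac{2\delta}{3},\quad
N=\frac{Y}{Y_{eq}(x_f)},\quad \xi=\frac{T_\chi}{T_f},\quad \kappa(u)=\frac{\gamma}{H}.
$$

Then $\rho=u\,e^{-(1+\delta/x_f)\tau}$. With a prime denoting $d/d\tau$, Eq. (3.2) becomes

$$
N'=2P-\frac{2F(\xi)N^2}{u^2},
\qquad
\xi'=(b-\xi)\frac{N'}{2N}+\left(\frac PN+\frac{\kappa}{x_fu}\right)\left(\frac1u-\xi\right)-\frac{2\xi}{x_fu},
\tag{3.7}
$$

where

$$
P=u^{5/2}e^{-(2+\delta/x_f)\tau},\qquad F(\xi)=\xi^{-3/2}e^{\delta-\delta/\xi}.
$$

We take $x_f\to\infty$ with $x_i$, $\delta$ and the function $\kappa$ fixed. We require $\kappa$ to be continuous and nonnegative, with $\int_1^\infty\kappa\,du/u<\infty$.

For $b\ne1$, put

$$
r=e^{-\tau},\qquad w=\frac{1-\xi}{b-1},\qquad W=w(1+w),\qquad A=N(1+w)^2 .
$$

At fixed $\tau$, Eq. (3.7) tends to

$$
N'=2(r^2-FN^2),\qquad A'=-2r^2W .
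\tag{3.8}
$$

The only parameter of this system is $\delta$. Appendix A shows that exactly one solution approaches equilibrium as $\tau\to-\infty$. We call its final value $A_\infty(\delta)$.

## 4 Result

Let $N_\infty$ be the final value of $N$ in Eq. (3.7). Define the enhancement $\mathcal E={\rm BR}_{\rm inv}/{\rm BR}_{\rm inv}^{\rm std}$, where ${\rm BR}_{\rm inv}^{\rm std}$ gives the same relic abundance at the same masses when $T_\chi=T$ is imposed. Also define

$$
I=\int_1^\infty\frac{\kappa(u)}{u^2}\,du,
\qquad
J(\delta)=\int_1^\infty\frac{e^{-\delta(u-1)}}{\sqrt u}\,du=\sqrt{\frac\pi\delta}\,e^\delta\,{\rm erfc}\sqrt\delta .
\tag{4.1}
$$

The standard treatment gives $N_\infty\simeq1/(2x_fJ)$ [15].

**Theorem.** *In the limit specified above, the following hold.*

*(a) If $\delta>3/2$, then*

$$
N_\infty\to C(\delta)\,e^{-3I/\delta},
\qquad
\frac{\mathcal E}{x_f}\to2J(\delta)\,C(\delta)\,e^{-3I/\delta},
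\qquad
C(\delta)=\left(1-\frac{3}{2\delta}\right)^2A_\infty(\delta).
\tag{4.2}
$$

*(b) For every $\delta>3/2$,*

$$
\frac{22}{45}\,\mathcal K(\delta)\le A_\infty(\delta)\le\mathcal K(\delta),
\tag{4.3}
$$

*where*

$$
\mathcal K(\delta)=\min_{0<\xi<1}\frac{(1+\frac52W)^2}{4W}\,\xi^{3/2}e^{\delta/\xi-\delta},
\qquad
W=\frac{(1-\xi)(b-\xi)}{(b-1)^2}.
\tag{4.4}
$$

*At the threshold, with $K_0$ the modified Bessel function,*

$$
\lim_{\delta\downarrow3/2}A_\infty(\delta)=\frac18\left(\int_0^\infty y\sqrt{K_0(y)}\,dy\right)^2\simeq1.42 .
\tag{4.5}
$$

*(c) If $\delta=3/2$, then $\mathcal E/x_f\to0$. If $0<\delta<3/2$, then $\mathcal E/x_f^{1/5}$ stays between two positive constants.*

Parts (a) and (c) are proved in Appendix A, and part (b) in Appendix B.

The factor $x_f$ has a simple origin. In the standard treatment, annihilation continues for a Hubble time after production stops. For $\delta>3/2$, the DM instead spends its own kinetic energy to reach the pole. That energy runs out after a finite fraction of the particles has annihilated, and the conservation of $Q$ fixes the surviving number.

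Near the threshold, $C\simeq0.63\,(\delta-3/2)^2$. Far above it, $\mathcal K\simeq e\delta^2/6$, so the limit of $\mathcal E/x_f$ is of order $\delta$. For the Higgs boson, $\delta=3/2$ corresponds to $m_\chi\simeq60$ GeV. This explains why the large enhancement in Ref. [7] appears a few GeV below $m_h/2$.

Elastic scattering enters only through $e^{-3I/\delta}$. For $\gamma\propto T^{10}$, this factor is

$$
\exp\left[-\frac{\gamma(T_f)}{3\delta\,H(T_f)}\right].
\tag{4.6}
$$

No fixed value of $\gamma/H$ removes the growth with $x_f$. For example, $\gamma/H=10$ at $\delta=4$ leaves 43% of the maximal enhancement. The condition $\gamma>H$ at freeze-out is therefore not enough to justify the standard treatment.

The power $1/5$ in part (c) is implicit in the approximate small-detuning solution of Ref. [12]. Part (c) proves it and extends it to every $\delta<3/2$. Its constants are not uniform as $\delta\to0$, so it is compatible with the reduced abundance found there at fixed $x_f$.

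To illustrate the formula, we take $m_h=125$ GeV, $\Gamma_h^{\rm SM}=4.1$ MeV, $c_h\simeq1$ and 80 plasma degrees of freedom. The observed density $\Omega h^2=0.12$ corresponds to $m_\chi Y=4.36\times10^{-10}$ GeV. The definitions of $N$ and $x_f$ then give, with $m_\chi$ in GeV,

$$
x_f-\tfrac32\ln x_f=15.24+\ln(m_\chi N_\infty),
\qquad
{\rm BR}_{\rm inv}=1.23\times10^{-9}\,m_\chi^3\left(\frac{m_\chi}{m_h}\right)^{3/2}\sqrt{x_f}\,N_\infty e^\delta .
\tag{4.7}
$$

Table 1 follows by inserting the limiting values of $N_\infty$ with $I=0$ and iterating by hand.

| $m_\chi$ [GeV] | $T_\chi=T$ | Lower end of Eq. (4.3) | Upper end of Eq. (4.3) |
|---|---|---|---|
| 57 | $2.3\times10^{-3}$ (21.7) | $0.084$ (24.8) | $0.23$ (25.7) |
| 58 | $8.6\times10^{-4}$ (21.5) | $0.015$ (24.0) | $0.040$ (24.9) |
| 59 | $3.2\times10^{-4}$ (21.2) | $0.0020$ (22.9) | $0.0055$ (23.9) |

*Table 1. Leading-order values of ${\rm BR}_{\rm inv}$, with $x_f$ in parentheses.*

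The ATLAS limit ${\rm BR}_{\rm inv}<0.107$ [16] is reached near 57 GeV. With $T_\chi=T$, the same formulas give ${\rm BR}_{\rm inv}\simeq0.13$ at 53 GeV. Both mass bounds of Ref. [7] are thus recovered with no fitted parameter.

The entries of Table 1 are estimates and are not bounds at $x_f\simeq25$. Our proof gives no rate of convergence. We expect corrections of order $1/\ln x_f$, because the expansion interrupts the evaporation before $T_\chi$ reaches zero.

## 5 Conclusion

We have determined the large-$x_f$ relic abundance of self-thermalized DM on a narrow resonance. For $m_h-2m_\chi>3T_f/2$, the required invisible branching ratio exceeds the standard prediction by a factor proportional to $x_f$. The coefficient factorizes into an explicit function of the elastic rate and a universal function of the detuning. We bounded the latter to within a ratio of $45/22$ and found its exact behavior at the threshold. Below the threshold, the growth is $x_f^{1/5}$.

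In the pNG model, these results apply at small Higgs mixing and sizable singlet self-coupling. At larger mixing, self-scattering is slower than annihilation, and the momentum distribution must be followed explicitly. We have not treated that case.

# Appendix

## A The large-$x_f$ limit

### A.1 Early times

Put $a=\ln(Y/Y_{eq})$, $\eta=T_\chi/T-1$ and $D=\Delta/T-3/2$. The quantity $D$ is uniformly bounded for $x\le x_f$. Define

$$
\phi=e^{-a}-e^a(1+\eta)^{-3/2}\exp\left[\frac{\Delta}{T}\frac{\eta}{1+\eta}\right]
=-(2a+D\eta)+O(a^2+\eta^2).
$$

Equation (3.2) reads

$$
a'=2\rho\phi+1-\frac{3}{2x},
\qquad
\eta'=\left(\frac{2D}{3}-\eta\right)\rho\phi-\left(\rho e^{-a}+\frac\kappa x\right)\eta-\frac{1+\eta}{x}.
\tag{A.1}
$$

For small $U=a^2+\frac32\eta^2$, dropping the nonpositive elastic term gives

$$
\tfrac12U'\le-\rho\left[(2a+D\eta)^2+\tfrac32\eta^2\right]+O(\rho U^{3/2})+O(U^{1/2}).
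$$

The bracket is uniformly positive definite. In a fixed small ball we therefore have $U'\le-k_1\rho U+k_2\sqrt U$, with constants $k_1,k_2>0$.

Initially $U=0$, and $\rho$ is decreasing. Thus $\sqrt U$ cannot cross the increasing barrier $k_2/(k_1\rho)$ while that barrier lies in the ball. For some $\rho_0$ independent of $x_f$,

$$
|a|+|\eta|=O(1/\rho)\qquad\text{whenever }\rho\ge\rho_0 .
\tag{A.2}
$$

By the Arzelà–Ascoli theorem, any sequence $x_f\to\infty$ has a subsequence whose solutions converge locally uniformly for sufficiently negative $\tau$. The limit solves the limiting equations and satisfies Eq. (A.2) with $\rho=r$.

This limit is unique. The limiting form of Eq. (A.1) is $(a,\eta)'=r\,\Phi(a,\eta)+(1,0)$, and the Jacobian of $\Phi$ is negative definite near the origin in the norm $\sqrt U$. Two solutions near the origin therefore approach each other at a rate at least proportional to $r$. Since $\int_{-\infty}^\tau r\,d\tau=\infty$, they coincide.

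### A.2 The limiting solution

For $b=1$, the solution is

$$
\xi=1,\qquad N=r\,\frac{K_1(2r)}{K_0(2r)},
\tag{A.3}
$$

and $N\to0$ as $\tau\to\infty$.

For $b\ne1$, write $F=e^{-z}$. Then $z=0$ at $w=0$, and

$$
\frac{dz}{dw}=\frac32(b-1)^2\,\frac{1+w}{\xi^2}.
\tag{A.4}
$$

Thus $F$ decreases with $w$ for $w\ge0$. The region $r\le N\le A$ is invariant under Eq. (3.8): on $N=r$ we have $N'\ge0>r'$, and on $A=N$ we have $A'=0\ge N'$.

The argument of Sec. A.1 also shows that our solution is the limit of solutions of Eq. (3.8) started in equilibrium ever earlier. It therefore lies in this region. Since $0\le W\le A/N\le A/r$,

$$
-2rA\le A'\le0 .
\tag{A.5}
$$

Hence the solution exists for all $\tau$, and $0<A_\infty<\infty$. By continuous dependence, the solutions of Eq. (3.7) converge to it on every bounded interval of $\tau$.

For $b<1$, we again have $N\to0$. Indeed, $(N+r^2)'=-2FN^2$, so $N$ has a limit and $FN^2$ is integrable at late times. If the limit were positive, $w$ would be bounded and $F$ would be bounded away from zero, a contradiction.

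### A.3 Late times for $\delta>3/2$

The limiting solution satisfies the inequalities (3.5) strictly. It cannot touch $a=0$, where $a'\ge1$. It then cannot touch $\eta=0$, where $\eta'<0$ because $a>0$.

For large $x_f$, the solution of Eq. (3.7) is therefore in the region (3.5) at $\tau=0$. It stays there because $T_f<T_*$. For $\tau\ge0$, this gives

$$
0<\xi\le1/u,\qquad P/N\le\rho\le e^{-\tau}.
$$

Let $Z=N(1-\xi/b)^2$. Equation (3.7) implies

$$
(\ln Z)'=\frac{1}{b-\xi}\left[\frac{4\xi}{x_fu}-2\left(\frac PN+\frac{\kappa}{x_fu}\right)\left(\frac1u-\xi\right)\right].
\tag{A.6}
$$

We have $Z(\infty)=N_\infty$, since $\xi\to0$. Integrating from $\tau=L\ge0$ gives

$$
\ln\frac{N_\infty}{Z(L)}=O(e^{-L})+\int_{1+L/x_f}^\infty\frac{du}{u}\,\frac{4\xi-2\kappa(1/u-\xi)}{b-\xi},
\tag{A.7}
$$

uniformly in $x_f$. The integrand is bounded in magnitude by the integrable function $(4+2\kappa)/[(b-1)u^2]$. The same estimate on finite intervals shows that $Z$, and hence $N\ge Z$, has a positive lower bound independent of $x_f$.

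Integrating the number equation gives

$$
2x_f\int_1^\infty\frac{F(\xi)N^2}{u^2}\,du\le N(0)+2\int_0^\infty P\,d\tau=O(1).
$$

Thus $\int_1^\infty F(\xi)\,du/u^2\to0$. As $F$ is positive and increasing on $(0,1]$, it follows that $\xi\to0$ in the measure $du/u^2$. By dominated convergence, the integral in Eq. (A.7) tends to $-2I/b=-3I/\delta$.

Finally, $Z(L)\to(1-1/b)^2A(L)$ as $x_f\to\infty$. Taking $L\to\infty$ afterwards proves the first limit in Eq. (4.2).

### A.4 Late times for $\delta\le3/2$

For $\tau\ge0$ and $x_f\ge3$, we have $P\le e^{-\tau}$. Hence $N_\infty\le N(L)+2e^{-L}$, and Sec. A.2 gives $N_\infty\to0$. Since $F$ has a finite maximum,

$$
\frac{d}{du}\frac1N\le\frac{2x_fF_{\max}}{u^2}.
\tag{A.8}
$$

It follows that $1/N_\infty=O(x_f)$, that $1/N=O(1+\tau)$, and that $\int_0^\infty(P/N)\,d\tau=O(1)$.

Now let $b<1$. We write $\asymp$ and $\lesssim$ for comparisons whose constants depend only on $\delta$ and $\kappa$. Put $q=u^2\sqrt N(\xi-b)$. Equation (A.6) becomes

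$$
\frac{d\ln q}{du}=-\frac{2b}{u(\xi-b)}-\left(\frac{x_fP}{N}+\frac\kappa u\right)\frac{\xi-1/u}{\xi-b}.
\tag{A.9}
$$

Set $u_0=1+L/x_f$, $N_0=N(L)$ and $u_1=\epsilon x_f^{1/5}$. For large $x_f$, $q(u_0)$ is close to $(1-b)\sqrt{A(L)}\asymp1$. We can make $N_0$ arbitrarily small by choosing $L$ large.

Consider the maximal interval in $[u_0,u_1]$, starting at $u_0$, on which

$$
\xi\ge2,\qquad\int_{u_0}^u\frac{du}{u(\xi-b)}\le1 .
\tag{A.10}
$$

On this interval, Eq. (A.9) gives $q\asymp1$. Hence $\xi\asymp u^{-2}N^{-1/2}$ and $F\asymp u^3N^{3/4}$. The number equation can be written as

$$
\frac{dN^{-7/4}}{du}=\frac72x_f\left(u^{-2}FN^{-3/4}-\frac PN\,N^{-7/4}\right).
$$

The first term in parentheses is $\asymp u$. The second contributes a bounded integrating factor. Therefore

$$
N^{-7/4}\asymp N_0^{-7/4}+x_f(u^2-u_0^2).
\tag{A.11}
$$

This gives $\xi\gtrsim N_0^{-1/2}$ for $u\le2u_0$, and $\xi\gtrsim(x_f/u^5)^{2/7}\ge\epsilon^{-10/7}$ for $u\ge2u_0$. The integral in Eq. (A.10) is

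$$
\lesssim x_f^{-2/7}\int_{u_0}^{u_1}\frac{u\,du}{(u^2-u_0^2)^{2/7}}\lesssim\epsilon^{10/7}.
$$

Fix $L$ large and $\epsilon$ small. Both conditions in Eq. (A.10) then hold strictly, so the interval extends to $u_1$, and $N(u_1)\asymp x_f^{-4/5}$.

After $u_1$, Eq. (A.8) allows $1/N$ to grow by only $O(x_f/u_1)=O(x_f^{4/5})$. The source can increase $N$ only by an exponentially small amount. Thus $N_\infty\asymp x_f^{-4/5}$.

### A.5 Conversion to the branching ratio

With $T_\chi=T$ imposed, $Y\ge Y_{eq}$ and

$$
(1/N)'=2u^{-1/2}e^{-\delta(u-1)}\left(1-Y_{eq}^2/Y^2\right).
$$

Hence $1/N\le1+2x_fJ$ for $\tau\ge0$. Also $Y_{eq}/Y_{eq}(x_f)\le e^{-\tau/2}$, so $Y_{eq}/Y\to0$ uniformly for $\tau\ge3\ln x_f$. Integration gives $1/N_\infty=2x_fJ\,[1+o(1)]$, locally uniformly in $\delta$.

At fixed masses, Eq. (3.6) gives $1/Y_{eq}(x_f)\propto\Gamma x_f^{-1/2}e^{-\delta}$. Changing $\ln\Gamma$ by $O(\ln x_f)$ changes $x_f$ by $O(\ln x_f)$ and $\delta$ by $o(1)$. Over this range, the standard abundance is proportional to $1/\Gamma$, up to a factor $1+o(1)$. It is also monotone in $\Gamma$, because $Y\ge Y_{eq}$. Therefore

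$$
\mathcal E=2x_fJ\,N_\infty\,[1+o(1)],
$$

where $N_\infty$ now refers to the coupled system. Together with Secs. A.3 and A.4, this proves parts (a) and (c).

## B The coefficient $A_\infty$

Let $b>1$, and extend $F$ smoothly by zero to $\xi\le0$. In terms of $r$, which decreases with time, Eq. (3.8) is

$$
1+\frac1{2r}\frac{dN}{dr}=\frac{FN^2}{r^2},
\qquad
\frac{dA}{dr}=2rW,
\qquad
w=\sqrt{A/N}-1 .
\tag{B.1}
$$

By Eq. (A.4), the system (3.8) is cooperative on the convex cone $A\ge N>0$. The comparison argument of Sec. 3 therefore applies. Suppose a trial pair satisfies the equation for $A$ exactly.

- If it satisfies the first equation with $\le$ and lies above the solution at large $r$, it stays above.
- If it satisfies the first equation with $\ge$ and lies below the solution at large $r$, it stays below.

We will use the inequalities

$$
(1+2w)(1+w)^3\le\left(1+\tfrac52W\right)^2\le\tfrac{45}{44}(1+2w+2w^2)(1+w)^3,
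\qquad w\ge0 .
\tag{B.2}
$$

They follow coefficient by coefficient from

$$
\begin{aligned}
(1+2w)(1+w)^3&=1+5w+9w^2+7w^3+2w^4,\\
\left(1+\tfrac52W\right)^2&=1+5w+\tfrac{45}{4}w^2+\tfrac{25}{2}w^3+\tfrac{25}{4}w^4,\\
(1+2w+2w^2)(1+w)^3&=1+5w+11w^2+13w^3+8w^4+2w^5 .
\end{aligned}
$$

Define $B=(1+\frac52W)e^{z/2}$, so that $\mathcal K=\min B^2/(4W)$. The minimum is attained, because the function diverges at both ends of its range. A subscript 0 denotes values at the minimum.

### B.1 Upper bound

Take a trial pair with constant temperature,

$$
A_+=W_0r^2+\mathcal K,\qquad N_+=\frac{A_+}{(1+w_0)^2}.
$$

It satisfies the equation for $A$. The arithmetic-geometric mean inequality gives $A_+\ge B_0r$. By Eq. (B.2),

$$
\frac{FN_+^2}{r^2}\ge\frac{(1+\frac52W_0)^2}{(1+w_0)^4}\ge\frac{1+2w_0}{1+w_0}=1+\frac1{2r}\frac{dN_+}{dr}.
$$

At large $r$, the trial pair grows as $r^2$, while the solution grows as $r$. Hence $A_\infty\le\mathcal K$.

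### B.2 Lower bound

First, $B$ is convex in $W$. Equation (A.4) gives $z_w\ge0$ and $z_{ww}\ge0$, where subscripts denote derivatives. Direct differentiation then yields

$$
(1+2w)^3\frac{d^2B}{dW^2}=(1+2w)B_{ww}-2B_w\ge\tfrac12z_w\,e^{z/2}(3+15W)\ge0 .
$$

At the minimum, $dB/dW=B_0/(2W_0)$. The tangent there gives

$$
B(W)\ge\frac{B_0}{2}\left(1+\frac{W}{W_0}\right).
\tag{B.3}
$$

Setting $W=0$ shows that $B_0\le2$. The minimum condition also gives $1/(2W_0)\ge\frac52/(1+\frac52W_0)$, so $W_0\le2/5$.

Let $\alpha=\sqrt{44/45}\,B_0/2<1$. Define $w(r)\ge0$ by $W=\alpha/(2r)$, and take

$$
A_-=\alpha r\left(1+\frac{W}{W_0}\right)=\alpha r+\frac{22}{45}\mathcal K,
\qquad
N_-=\frac{A_-}{(1+w)^2}.
$$

Then $dA_-/dr=\alpha=2rW$, as required. Using $dw/dr=-W/[r(1+2w)]$ and $1+W/W_0\ge1+2w$, we find

$$
1+\frac1{2r}\frac{dN_-}{dr}
=\frac{1+2w}{1+w}+\frac{2W^2(1+W/W_0)}{(1+2w)(1+w)^3}
\ge\frac{1+2w+2w^2}{1+w}.
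$$

On the other hand, Eqs. (B.3) and (B.2) give

$$
\frac{FN_-^2}{r^2}\le\frac{44}{45}\,\frac{(1+\frac52W)^2}{(1+w)^4}\le\frac{1+2w+2w^2}{1+w}.
$$

This also holds where $F=0$. At large $r$, we have $N_-\le A_-\le r\le N\le A$. Hence $A_\infty\ge\frac{22}{45}\mathcal K$, which completes Eq. (4.3).

### B.3 The threshold

As $b\downarrow1$, the estimates (A.2) and (A.5) are uniform. So is the bound $A=O(1+r^2)$, which follows from the trial pair of Sec. B.1 with any fixed $w$ and with $B^2/(4W)$ in place of $\mathcal K$.

Every subsequential limit therefore solves Eq. (3.8) with $F=1$, and its $N$ is given by Eq. (A.3). Equation (A.5) ensures that the final values converge too. The remaining equation is linear in $\sqrt A$:

$$
(\sqrt A)'=-\frac{r^2}{N}\left(\sqrt A-\sqrt N\right).
$$

With $y=2r$, its integrating factor is

$$
\exp\left(-\int_\tau^\infty\frac{r^2}{N}\,d\tau\right)=\sqrt{yK_1(y)} .
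$$

This decays exponentially at large $r$, so the early-time boundary term vanishes. We obtain

$$
\sqrt{A_\infty}=\int_0^\infty\frac{r}{\sqrt N}\sqrt{yK_1(y)}\,dr=\frac{\sqrt2}{4}\int_0^\infty y\sqrt{K_0(y)}\,dy,
$$

which is Eq. (4.5). Simpson's rule with tabulated values of $K_0$ gives about 3.37 for the last integral.

## References

1. C. Gross, O. Lebedev and T. Toma, Phys. Rev. Lett. **119**, 191801 (2017), arXiv:1708.02253.
2. L. G. van den Aarssen, T. Bringmann and Y. C. Goedecke, arXiv:1202.5456.
3. T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, Phys. Rev. D **96**, 115010 (2017), arXiv:1706.07433.
4. M. Duch and B. Grzadkowski, arXiv:1705.10777.
5. T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, arXiv:2103.01944.
6. A. Hryczuk and M. Laletin, arXiv:2204.07078.
7. T. Abe, *Early kinetic decoupling and a pseudo-Nambu-Goldstone dark matter model*, arXiv:2106.01956.
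8. T. Abe and Y. Hamada, arXiv:2205.11919.
9. G. Arcadi, M. Benaco, M. Di Mauro, S. Nurmi and K. Tuominen, arXiv:2611.28230.
10. C. M. Bender and S. Sarkar, arXiv:1203.1822.
11. L. A. Morrison, H. H. Patel and J. F. Ulbricht, arXiv:2009.04012.
12. G. Bélanger, S. Chakraborti, C. Delaunay and M. Jomain, arXiv:2503.08897, Sec. IV and Appendix D.
13. W. Ketterle and N. J. van Druten, Adv. At. Mol. Opt. Phys. **37**, 181 (1996).
14. H. L. Smith, *Monotone Dynamical Systems* (American Mathematical Society, 1995), Ch. 3.
15. P. Gondolo and G. Gelmini, Nucl. Phys. B **360**, 145 (1991).
16. ATLAS Collaboration, Phys. Lett. B **842**, 137963 (2023), arXiv:2301.10731.
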